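# A short proof of worst-case update bounds for dynamic decision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Sozio showed that an ε-approximate greedy decision tree can be maintained under insertions and deletions with small worst-case update time. We give a short, self-contained proof. Each subtree is rebuilt in the background by the ordinary amortized algorithm, and the new copy is swapped in the first time that algorithm catches up. One charging argument then replaces the multi-round construction at the heart of the original proof. The resulting bound is never worse than the original, and for balanced rules it saves a factor 1/ε.

## 1. Setting and results

### The problem

We use the model of Bressan and Sozio [2], whose results we number as in the arXiv version. A *set* is a finite multiset of labeled examples with $d$ features. We write $\triangle(X,Y)$ for the size of the symmetric difference of $X$ and $Y$. Heights count vertices, and $\log x$ means $\log_2(x+2)$.

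A *decision rule* $\rho$ maps each set $X$ to either a labeling rule or a binary split rule. In the second case, both parts of $X$ are smaller than $X$. The *greedy tree* of $X$ has $\rho(X)$ at its root. If $\rho(X)$ is a split, its two subtrees are the greedy trees of the two parts.

For a vertex $v$ of a decision tree, let $S(v)$ be the set of examples of $S$ that reach $v$. The tree is *ε-approximate for $S$* if every vertex $v$ carries the rule $\rho(X)$ for some set $X$ with

$$\triangle(X,S(v))\le \varepsilon\max(|X|,|S(v)|).$$

The *active set* $S$ starts empty. Each *request* inserts or deletes one example, and deleting an absent example does nothing. Given $\rho$ and $\varepsilon\in(0,1)$, the task is to hold an ε-approximate tree for $S$ after every request.

Applying a split or labeling rule to an example takes time $O(1)$. Comparing or copying examples takes time $O(d)$, so a balanced search tree (a *dictionary*) on $m$ examples supports updates in time $O(d\log m)$. Computing $\rho$ on $m$ examples takes time $f(m)+O(1)$, where $f(m)/m$ is nondecreasing. The convexity assumption of [2] gives this after subtracting the constant $f(0)$.

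The bounds use the following quantities.

- $n$ is the maximum size of the active set.
- $h=h_\rho(\varepsilon,n)$ is the maximum height of an ε-approximate tree for a set of size at most $n$.
- $g(m)$ is the maximum height of the greedy tree of a set of size at most $m$. Greedy trees are ε-approximate, so $g(n)\le h$.
- $F(m)=d\log m+f(m)/m$ for $m\ge1$, and $F(0)=F(1)$.

### Previous results

Bressan, Damay and Sozio [1] maintained trees whose splits have Gini gain within ε of the optimum, in *amortized* time $O(d\log^3 n/\varepsilon^2)$ per request. The main theorem of Bressan and Sozio [2, Theorem 1] covers every decision rule and gives *worst-case* time

$$O\!\left(h^3\log n+h^2\,\frac{F(n)\log n}{\varepsilon}\right). \tag{1}$$

To my knowledge, this is the best previous worst-case bound and theirs is its only proof.

### What is new

**Theorem.** *For every decision rule $\rho$ and every $\varepsilon\in(0,1)$, a deterministic algorithm explicitly maintains an ε-approximate tree with worst-case time per request*

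$$O\!\left(\min(h,\log n)\cdot g(n)\cdot\frac{F(n)\log n}{\varepsilon}\right). \tag{2}$$

*The algorithm does not need to know $n$.*

Each of the first two factors in (2) is at most $h$, so (2) implies (1) for all values of the parameters. Since the tree is explicit, a prediction is one walk from the root to a leaf.

The algorithm of [2] sets its work quota using $f$ and a height bound. We do the same, using $f$ and $g$. Any nondecreasing upper bound on $g$, such as $h_\rho(\varepsilon,\cdot)$, can replace $g$ throughout. An optional remark in Section 5 removes the need to know a height bound.

**The simplification.** We keep the outer scheme of [2]: a replacement for a subtree is prepared in the background, and each request reaching the subtree advances that work. The difficulty is that the replacement goes out of date while it is being built.

Section 4 of [2] handles this with logarithmically many rounds of halving length. Each round marks the vertices that exceed a tolerance of order $\varepsilon/\log n$ and rebuilds the maximal marked ones. The proof bounds the error compounded over the rounds and shows that every round meets its own deadline.

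Our observation is that nobody queries the replacement, so it has to be up to date at only one moment, which we may choose. A bound on its *total* work guarantees that such a moment comes soon. An amortized bound therefore suffices, and the rounds, the marking and the compounding estimate all disappear.

**Credit.** Rebuilding worn subtrees is classical partial rebuilding [3]. Catching up with a queue of updates comes from global rebuilding [3, 4]. Counter-triggered rebuilding of decision trees is due to [1], and the blocks below are a variant of their idea of rebuilding vertices of similar size together. The proof of the Theorem uses no result from these works.

## 2. Blocks

The procedure $\mathrm{Build}(X)$ computes the greedy tree of $X$ and cuts it into *blocks*. The top block consists of the root and all vertices reached by more than half of $X$. It is a path, since two siblings cannot both receive more than half. Each subtree hanging off this path is the greedy tree of a subset of $X$, and is cut in the same way with respect to that subset. The top blocks of these subtrees are the *children* of the top block.

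An example *reaches* a block if it reaches the block's first vertex. The *snapshot* $X_B$ of a block $B$ is the set that reached it during Build. The block stores:

- the number $m_B=|X_B|$;
- a dictionary $D_B$, initially holding $X_B$;
- a counter $a_B$, initially $0$.

We will change a tree only by replacing the whole subtree that starts at a block with another tree cut into blocks. The rules inside a block therefore never change. Routing $X_B$ down from the first vertex of $B$, we always have:

> **(P)** Each vertex $v$ of $B$ carries the rule $\rho(X_B(v))$, and $|X_B(v)|\ge m_B/2$. Each child $C$ of $B$ satisfies $|X_B(C)|\le m_B/2$.

**Lemma 1.** *Suppose that $\triangle(X_B,S(B))\le\varepsilon m_B/4$ for every block $B$. Then the tree is ε-approximate for $S$, and every root-to-leaf path meets $O(\log|S|)$ blocks.*

*Proof.* Passing two sets through the same splits cannot increase their distance. So by (P), each vertex $v$ of $B$ satisfies

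$$\triangle(X_B(v),S(v))\le \varepsilon m_B/4\le\varepsilon|X_B(v)|.$$

This is the first claim.

Now let $C$ be a child of $B$. Then $B$ contains a split, so $m_B>0$. By (P), at most $m_B/2$ examples of $X_B$ reach $C$, and at least $m_B/2$ do not. Hence at most $3m_B/4$ examples of $S(B)$ reach $C$, and at least $m_B/4$ do not. Thus $S(B)$ is nonempty and $|S(C)|\le\frac34|S(B)|$, which gives the second claim. ∎

## 3. The amortized algorithm

Put $\delta=\varepsilon/12$. The amortized algorithm handles a request $u$ by calling the following procedure on the top block.

```
Amortized(B, u):
    apply u to D_B and increase a_B by 1
    if a_B > δ·m_B:
        replace the subtree at B with Build(D_B)
    else if u reaches a child C of B:
        Amortized(C, u)
```

**Lemma 2.** *Run Build on a set of size $M$, and then process requests with Amortized. Let $Y$ be the current set.*

*(a) After Build and after each request, every block $B$ satisfies $D_B=Y(B)$ and $\triangle(X_B,Y(B))\le a_B\le\delta m_B$.*

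*(b) Let $k=\lfloor\delta M\rfloor$. For a suitable constant $c$, the initial Build and the first $k$ requests together take at most $(k+1)\,\tau(M)$ steps, where*

$$\tau(M)=\big\lceil c\,g(M)F(M)\log M/\varepsilon\big\rceil .$$

*Proof.* (a) A request changes $Y(B)$ only for blocks on its path. Each such block either records the request and keeps $a_B\le\delta m_B$, or is discarded in a rebuild. New blocks have $X_B=D_B=Y(B)$ and $a_B=0$.

(b) The top block is not rebuilt, because $k\le\delta M$. By (P), every other block is reached by at most $M/2+k\le M$ examples. So every call to Build has at most $M$ examples, and every block has at most $g(M)$ vertices.

Put $b=g(M)F(M)$. A call to Build on $j\le M$ examples costs $O((j+1)b)$. Indeed, its tree has at most $g(M)$ levels, the sets on one level are disjoint, and a vertex with $i\ge1$ examples costs $O(iF(M))$, including any dictionary. There are three costs to add up.

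- *The initial Build* costs $O((k+1)b/\delta)$, since $M<(k+1)/\delta$.
- *Visits.* We have $|Y|\le 2M$. By (a) and Lemma 1, the $k$ requests make $O(k\log M)$ visits to blocks. Apart from rebuilding, each visit costs $O(g(M)+d\log M)=O(b)$.
- *Rebuilds.* When $B$ triggers a rebuild, $a_B\ge1$ and $a_B>\delta m_B$. Hence $|D_B|+1\le m_B+2a_B\le 3a_B/\delta$. We pay for the rebuild by charging $O(b/\delta)$ to each of the $a_B$ visits to $B$. No visit is charged twice, because $B$ is then discarded.

The total is $O((k+1)\,b\log M/\delta)$. ∎

## 4. The worst-case algorithm

The maintained tree, and each block in it, is called *live*. Initially the live tree is $\mathrm{Build}(\varnothing)$.

A live block $B$ may own a *job*. This is a suspendable computation with a private tree $T_B$ and a queue $Q_B$ of requests.

```
Job(B):
    T_B ← Build(D_B)
    while Q_B is not empty:
        remove the oldest request u from Q_B
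        Amortized(top block of T_B, u)
```

A job never waits: it terminates the first time it finds its queue empty. Blocks of a private tree have no jobs of their own. We take $c$ large enough that Lemma 2(b) also covers the queue operations.

Each request is handled by calling the following procedure on the top live block.

```
Update(B, u):
    if B has no job:
        apply u to D_B, and create Job(B) with an empty queue
    else:
        append u to Q_B
    run Job(B) for at most τ(|D_B|) more steps
    if Job(B) has terminated:
        replace the subtree at B with T_B
    else if u reaches a child C of B:
        Update(C, u)
```

Once the job exists, $D_B$ no longer changes, so the job can read it over several requests. Replacing a subtree is a pointer change, and the old subtree is abandoned together with its jobs.

### Proof of the Theorem

**Step 1: blocks are accurate when they become live.** We claim that every block $B$ enters the live tree with

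$$D_B=S(B)\qquad\text{and}\qquad\triangle(X_B,S(B))\le\delta m_B. \tag{3}$$

This holds for the initial block. Suppose it held when $B$ became live. As long as $B$ stays live, the rules above it do not change, and every request that reaches it is passed to $\mathrm{Update}(B,\cdot)$. The first such request is applied to $D_B$, and the later ones are queued. So when the job of $B$ terminates, the current set of its private tree is exactly $S(B)$. By Lemma 2(a), all the blocks it installs satisfy (3).

**Step 2: blocks are replaced in time.** Let the job of $B$ start with $|D_B|=M$, and put $k=\lfloor\delta M\rfloor$. After $k+1$ calls to $\mathrm{Update}(B,\cdot)$, the job would have been granted $(k+1)\tau(M)$ steps, and only $k$ requests would have entered its queue. By Lemma 2(b), these steps suffice for all its work. Since the job never waits, it terminates by then. Hence $B$ survives at most $k$ of the requests that reach it while it is live.

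Moreover, $k\le2\delta m_B$. Indeed, (3) gives $M\le m_B+\lfloor\delta m_B\rfloor+1$. If $m_B\ge1$, this is at most $2m_B$. If $m_B=0$, then $M\le1$ and $k=0$.

Together with (3), this shows that after every request, every live block satisfies

$$\triangle(X_B,S(B))\le\delta m_B+2\delta m_B=\varepsilon m_B/4 .$$

By Lemma 1, the live tree is always ε-approximate.

**Step 3: time.** A request visits blocks along one path of the live tree. There are $O(\log n)$ of them by Lemma 1. There are also at most $h$ of them, because the tree is ε-approximate.

A visit consists of one dictionary or queue operation, a walk through at most $g(n)$ vertices, and at most $\tau(|D_B|)$ steps of a job. Here $|D_B|\le n$, because $D_B$ was a subset of the active set at some time. So a visit costs $O(\tau(n))$, and a request costs $O(\min(h,\log n)\,\tau(n))$. This is (2). ∎

## 5. Two complements

### Balanced rules

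A rule is *γ-balanced* if each split it chooses for a set sends at least a fraction γ of that set to each side. For such rules and $\varepsilon\le\gamma/3$, Theorem 2 of [2] gives worst-case time $O(F(n)\log^3 n/\varepsilon^3)$.

**Corollary.** *For a γ-balanced rule and every $\varepsilon\in(0,1)$, an ε-approximate tree can be maintained in worst-case time $O(F(n)\log^3 n/(\gamma\varepsilon))$ per request.*

*Proof.* In the greedy tree of $m\ge1$ examples, a vertex at distance $j$ from the root holds between $1$ and $(1-\gamma)^jm$ examples. So $g(m)=O(\log m/\gamma)$. Substitute this into (2). ∎

The Gini application of [2] has $f(m)=O(dm\log m)$ and $\gamma=\Omega(\varepsilon)$. For these parameters, the Corollary gives $O(d\log^4 n/\varepsilon^2)$ in place of $O(d\log^4 n/\varepsilon^3)$.

### No height bound is needed

The algorithm uses $g$ only in the quota $\tau$. A job can instead use the largest height it has seen so far.

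Let Build work level by level, numbering the levels of its own tree from 1. Each job keeps the largest level number $H$ begun by any of its calls to Build, with $H=1$ initially. Put $\tau_0=\lceil c'F(M)\log M/\varepsilon\rceil$ for a large constant $c'$. Each call to Update now runs the job until it terminates or has made $H\tau_0$ steps in that call, where $H$ is the current value.

During the initial Build and the first $k$ queued requests, $H\le g(M)\le M+1$. So each call still takes $O(\tau(M))$ steps. It remains to check that $k+1$ calls suffice.

Give each step the weight $1/H$, using the value of $H$ at that step. Since $H$ only grows, a call that exhausts its quota performs weight at least $\tau_0$. We bound the total weight of the job in two parts.

- The level that raises $H$ to $i$ has weight $O(MF(M)/i)$, and each $i$ occurs at most once. These levels weigh $O(MF(M)\log M)=O((k+1)F(M)\log M/\varepsilon)$ in total.
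- The other levels of a Build on $j$ examples weigh $O((j+1)F(M))$ together. A visit to a block weighs $O(F(M))$, since the block has at most $H$ vertices. So the proof of Lemma 2(b), with $b=F(M)$, bounds all the remaining weight by $O((k+1)F(M)\log M/\varepsilon)$.

For large enough $c'$, the total weight is at most $(k+1)\tau_0$. Step 2 therefore holds unchanged, and (2) is achieved by an algorithm that knows only $\rho$, $\varepsilon$, $d$ and $f$.
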